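\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DC}{\mathcal D}
\newcommand{\IC}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Dimers and the matrix hypergeometric kernel]
{The $z$-measures with the Jack parameter 2, dimers, and a short
derivation of the matrix hypergeometric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Strahov's theorem that the $z$-measures
with the Jack parameter $2$ define Pfaffian point processes governed by
the matrix hypergeometric kernel. The correlation functions belong to a
family of sums over dimer configurations, and this family satisfies a
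closed linear differential equation in the mixing parameter. The
Pfaffians satisfy the same equation and have the same initial values.
All admissible parameters $z,z'$ are treated at once, without orthogonal
polynomial ensembles and without analytic continuation in $z,z'$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many models of random partitions, like the classical ensembles of random
matrices, have correlation functions given by determinants or by
Pfaffians. A basic example is the family of $z$-measures, which comes
from the work of Kerov, Olshanski and Vershik \cite{KOV} on the infinite
symmetric group. Borodin and Olshanski \cite{BOhyp} proved that these
measures are determinantal, with a kernel built from the Gauss
hypergeometric function. Among the later derivations are that of
Okounkov \cite{Ok}, which uses Kerov's action of $\mathfrak{sl}(2)$ on
Young diagrams, and that of Borodin and Olshanski \cite{BO}, which
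continues the Meixner ensemble analytically in the number of particles.

The $z$-measures have a deformation with a Jack parameter $\theta>0$,
see Kerov \cite{Ke} and Borodin and Olshanski \cite{BOjack}. The values
$\theta=2$ and $\theta=1/2$ correspond to the symplectic and orthogonal
symmetry classes; their role in representation theory is described in
\cite{Sgelfand}. Strahov \cite{S} proved that for $\theta=2$ the
correlation functions are Pfaffians, and found the kernel. His proof
starts from the operator formula of Borodin and Strahov \cite{BS} for
the Meixner symplectic ensemble, which is the case $z=2N$. He evaluates
that formula by means of fourfold contour integrals, brings the result
to a form symmetric in $z,z'$ by hypergeometric identities, and then
continues it in $z,z'$.

We know of no other proof of this formula for general parameters. The
case $z'=z-1$ had been treated by a different method in \cite{Smatrix}.
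In \cite{SL} the measures are realized, in Frobenius-type coordinates,
as Pfaffian $L$-ensembles, so that the kernel in those coordinates is
expressed through the inverse of an infinite matrix. The Meixner
symplectic ensemble with finitely many particles has been revisited by
Forrester and Li \cite{FL} and by Tierz \cite{Ti}.

Here we prove Strahov's theorem, with the same kernel and for the same
parameters, by showing that its two sides come from solutions of one
initial value problem. The main step is a cancellation that involves
three consecutive lattice sites (Proposition \ref{PropDimers}). Apart
from elementary complex analysis and linear algebra, the proof relies on
two classical facts: the hook length formula and Pfaff's transformation
of the hypergeometric function.

\section{Definitions and the main result}

\subsection{The $z$-measures with the Jack parameter $\theta=2$}
A pair $(z,z')$ is \emph{admissible} if either $z'=\bar z$ is not real,
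or $z$ and $z'$ both lie in an interval $(m,m+1)$ with $m\in\Z$. We fix
such a pair and a number $\xi\in(0,1)$. Then $(z+k)(z'+k)>0$ and
$\Gamma(z+k)\Gamma(z'+k)>0$ for all $k\in\Z$. Square roots of positive
numbers are always taken positive.

Let $\Y$ be the set of Young diagrams. We write $|\lambda|$ for the
number of boxes of $\lambda\in\Y$ and $\lambda'$ for its transpose. The
$z$-measure with the Jack parameter $2$ is
\begin{equation}\label{M}
M(\lambda)=(1-\xi)^{zz'/2}\,\xi^{|\lambda|}
\prod_{(i,j)\in\lambda}
\frac{(z+j-2i+1)(z'+j-2i+1)}{(b_{ij}+1)(b_{ij}+2)},
\end{equation}
where $b_{ij}=(\lambda_i-j)+2(\lambda'_j-i)$. The weights are positive.
Their sum is $1$, see \cite{Ke,BOjack} or the proof of Proposition
\ref{PropCorr} below.

Put $\Z'=\Z+\half$, and let $\Z'_+$ and $\Z'_-$ be its positive and
negative parts. We call $x\in\Z'$ \emph{even} or \emph{odd} according to
the parity of $x-\half$. For distinct $x_1,\dots,x_n\in\Z'$ the
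correlation function is
$$
\varrho_n(x_1,\dots,x_n)
=M\bigl(\{\lambda:\ x_1,\dots,x_n\in\DC_2(\lambda)\}\bigr),
$$
where $\DC_2(\lambda)=\{\lambda_i-2i+\half:\ i\ge1\}$.

\subsection{The functions $\psi_a$ and the operator $E$}
For $a,x\in\Z'$ the functions of Borodin and Olshanski \cite{BO} are
\begin{equation}\label{psi}
\begin{split}
\psi_a(x)={}&
\left(\frac{\Gamma(x+z+\half)\Gamma(x+z'+\half)}
{\Gamma(z-a+\half)\Gamma(z'-a+\half)}\right)^{1/2}
\xi^{\frac{x+a}2}(1-\xi)^{\frac{z+z'}2-a}\\
&\times
\frac{F\bigl(a-z+\half,\,a-z'+\half;\,x+a+1;\,\frac{\xi}{\xi-1}\bigr)}
{\Gamma(x+a+1)}.
\end{split}
\end{equation}
Here $F$ is the Gauss hypergeometric function, and
$F(A,B;C;\cdot)/\Gamma(C)$ is understood as an entire function of $C$.
The discrete hypergeometric kernel is
$$
K(x,y)=\sum_{a\in\Z'_+}\psi_a(x)\psi_a(y).
$$
Set
$$
c(x)=\sqrt{(z+x+\half)(z'+x+\half)},\qquad x\in\Z',
$$
and for a function $f$ on $\Z'$ define
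\begin{equation}\label{E}
(Ef)(x)=
\begin{cases}
\displaystyle
-\sum_{l\ge0}f(x+2l+1)\prod_{j=1}^{l}\frac{c(x+2j-1)}{c(x+2j)},
& x\text{ even},\\[4mm]
\displaystyle
\phantom{-}\sum_{l\ge1}f(x-2l+1)\prod_{j=1}^{l}\frac{c(x-2j+2)}{c(x-2j+1)},
& x\text{ odd}.
\end{cases}
\end{equation}

\subsection{The main result: the Pfaffian formula for the correlation
functions}
With $E$ acting on the first argument of $K$, let
\begin{equation}\label{S}
S(x,y)=c(y)\,(EK)(x,y)
+\sqrt{zz'}\,(E\psi_{-1/2})(x)\,(E\psi_{1/2})(y).
\end{equation}

\begin{thm}[Strahov \cite{S}]\label{Main}
Let $(z,z')$ be admissible and $0<\xi<1$. The series defining $S$
converge absolutely, $S(x,y)=-S(y,x)$, and for all distinct
$x_1,\dots,x_n\in\Z'$
$$
\varrho_n(x_1,\dots,x_n)=\Pf\bigl[\mathbb K(x_i,x_j)\bigr]_{i,j=1}^n,
$$
where
$$
\mathbb K(x,y)=
\begin{bmatrix}
S(x,y)&-\dfrac{S(x,y+1)}{c(y+1)}\\[4mm]
-\dfrac{S(x+1,y)}{c(x+1)}&\dfrac{S(x+1,y+1)}{c(x+1)c(y+1)}
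\end{bmatrix}.
$$
\end{thm}

\subsection{Remarks on Theorem \ref{Main}}
\subsubsection{}
Only the notation differs from \cite{S}. There $K$, $E$, $S$ and
$\mathbb K$ are called $\underline K_{z,z',\xi}$, $E(z,z')$,
$\underline S_{z,z',\xi,\theta=2}$ and
$\underline{\mathbb K}_{z,z',\xi,\theta=2}$, and the products in
\eqref{E} are written with Pochhammer symbols of step $2$.

\subsubsection{}
The theorem involves $S$ at the points $x_1,x_1+1,\dots,x_n,x_n+1$.
Proposition \ref{PropPf} evaluates the corresponding Pfaffian at any
$2n$ points. It is this extra freedom that makes the system of
differential equations closed.

\subsection{The method: a differential equation in $\sqrt\xi$}
If every row of $\lambda$ is repeated, the points $x\in\DC_2(\lambda)$
become dimers $\{x,x+1\}$. In Section \ref{SecMeasure} we extend $M$
from such doubled diagrams to a function on all diagrams which, as $\xi$
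varies, evolves by nearest-neighbour jumps of particles. When we fix
$2n$ particles and sum over dimer configurations of the others, all
terms involving the dimers cancel. What remains is the same evolution
for $2n$ particles. In Section \ref{SecKernel} we check that, after a
rescaling, $\psi_a$ and $E\psi_a$ solve the one-particle equation. Hence
$S$ gives a solution for two particles, and its Pfaffians give solutions
for $2n$ particles. Section \ref{SecProof} compares the initial values.

Several ingredients are borrowed. The operators $U$ and $D$ below are
Kerov's operators in a different normalization. Proposition \ref{PropV}
and the equation for $\psi_a$ are infinitesimal forms of facts
underlying Okounkov's treatment of $\theta=1$ in \cite{Ok}; see Petrov
\cite{Pe} for a version of that method for strict partitions. Formula
\eqref{coef} and its derivation are those of
\cite[Lemma 2.2 and Proposition 2.3]{BO}. The doubled diagram, its hook
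product, and the Pfaffian of the matrix $\epsilon$ appear in \cite{SL},
where the last of these is traced to \cite{BSchar}. The reduction of an
operator like $E$ to $\epsilon$ by diagonal factors comes from
\cite{BS}. Our sum over dimers plays the part of the boundary states
used for Pfaffian Schur processes \cite{BBNV}. Finally, proving a
Pfaffian formula by a duality and by uniqueness for a linear system is
the strategy used for annihilating and coalescing particles by Tribe and
Zaboronski \cite{TZ} and by Garrod, Poplavskyi, Tribe and Zaboronski
\cite{GPTZ}. The step that we have not seen elsewhere is that the sum
over dimers commutes with $U-D$.

\section{Kerov's operators and dimers. The differential equation for the
correlation functions}\label{SecMeasure}

\subsection{The equation}
From now on $s=\sqrt\xi$. Define a positive function $r$ on $\Z'$ by
\begin{equation}\label{r}
r(\half)=1,\qquad r(x)\,r(x+1)=c(x)^2 .
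\end{equation}
For a function $f$ on subsets of $\Z'$ and for $x\in\Z'$ put
$$
(J_x^\pm f)(X)=
\begin{cases}
f\bigl((X\setminus\{x\})\cup\{x\pm1\}\bigr),& x\in X,\ x\pm1\notin X,\\
0,&\text{otherwise},
\end{cases}
$$
and let
$$
U=\sum_{x\in\Z'}r(x)J_x^-,\qquad D=\sum_{x\in\Z'}r(x)J_x^+,\qquad L=U-D.
$$
Wherever we use these sums, they have finitely many nonzero terms. On
one-point sets, that is, for functions on $\Z'$,
\begin{equation}\label{Lone}
(Lf)(x)=r(x)\bigl(f(x-1)-f(x+1)\bigr).
\end{equation}
The whole proof concerns the equation
\begin{equation}\label{ODE}
(1-s^2)\,\partial_sf=Lf .
\end{equation}
For a formal power series $f=\sum_{k\ge0}f_ks^k$ it reads
\begin{equation}\label{rec}
(k+1)f_{k+1}=Lf_k+(k-1)f_{k-1},\qquad k\ge0,\quad f_{-1}=0 .
\end{equation}
Thus \emph{a power series solution is determined by its value at
$s=0$}. The same is true if $L$ is replaced by any other linear operator
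independent of $s$.

\subsection{A solution on Young diagrams}
We identify $\mu\in\Y$ with its Maya diagram
$\{\mu_i-i+\half:\ i\ge1\}\subset\Z'$. The empty diagram becomes
$\Z'_-$. Adding a box $(i,j)$ of content $k=j-i$ moves a particle from
$k-\half$ to $k+\half$, and every jump of a particle to a vacant
neighbouring site adds or removes a box. Let $h(\mu)$ be the product of
the hook lengths of $\mu$. For $m\ge0$ set
$$
u_m(\mu)=\frac1{h(\mu)}\prod_{(i,j)\in\mu}r(j-i+\half)
\qquad\text{if }|\mu|=m,
$$
and let $u_m$ vanish on all other subsets of $\Z'$.

\begin{prop}\label{PropV}
The series $V=(1-s^2)^{zz'/2}\sum_{m\ge0}s^mu_m$ satisfies \eqref{ODE}.
\end{prop}

\begin{proof}
By the hook length formula, $\mu$ has $|\mu|!/h(\mu)$ standard tableaux.
Sorting them by the position of the largest entry gives
$|\mu|/h(\mu)=\sum_\nu1/h(\nu)$, where $\nu$ runs over the diagrams
obtained by removing a box from $\mu$. Hence, with $u_{-1}=0$,
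\begin{equation}\label{Uu}
Uu_{m-1}=m\,u_m .
\end{equation}

Adding one box and removing a different one can be done in either order,
with the same weight. So $DU-UD$ acts diagonally on functions of Maya
diagrams. By \eqref{r}, its entry at a Maya diagram $X$ is
$$
\sum_{x\in\Z'}c(x)^2\bigl(\one_{x\in X}-\one_{x+1\in X}\bigr).
$$
For $X=\Z'_-$ this equals $zz'$, and a jump from $x$ to $x+1$ increases
it by $c(x+1)^2-2c(x)^2+c(x-1)^2=2$. Therefore
$(DU-UD)u_m=(zz'+2m)u_m$. It follows by induction, starting from
$Du_0=0$, that
\begin{equation}\label{Du}
Du_{m+1}=(zz'+m)\,u_m .
\end{equation}
Indeed,
\begin{align*}
(m+1)Du_{m+1}=DUu_m&=\bigl(m(zz'+m-1)+zz'+2m\bigr)u_m\\
&=(m+1)(zz'+m)\,u_m .
\end{align*}
By \eqref{Uu} and \eqref{Du}, both sides of \eqref{ODE} for $f=V$ are
equal to
\[
(1-s^2)^{zz'/2}\sum_{m\ge0}\bigl(ms^{m-1}-(zz'+m)s^{m+1}\bigr)u_m .
\qedhere
\]
\end{proof}

\subsection{Summation over dimers}
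A \emph{dimer} is a set $\{x,x+1\}\subset\Z'$. A subset of $\Z'$ is
\emph{paired} if it is a disjoint union of dimers. For a function $f$
supported on finitely many Maya diagrams and a finite set
$Y\subset\Z'$, define the finite sum
$$
(\Pi f)(Y)=\sum_{Z\text{ paired},\ Z\cap Y=\emptyset}f(Z\cup Y).
$$

\begin{prop}\label{PropDimers}
For every such $f$ we have $\Pi Lf=L\Pi f$.
\end{prop}

\begin{proof}
Fix $x$ and $Y$. It suffices to show that
$$
\Delta^\pm=(\Pi J_x^\pm f)(Y)-(J_x^\pm\Pi f)(Y)
$$
does not depend on the sign. Put $\sigma=0$ if $Y$ contains $x-1$ or
$x+1$. Otherwise put
$$
\sigma=\sum_{W}f\bigl(W\cup Y\cup\{x-1,x+1\}\bigr),
$$
where $W$ runs over the paired sets disjoint from
$Y\cup\{x-1,x,x+1\}$. We use the following observation: the paired sets
$Z$ with $x\in Z$ and $x+1\notin Z$ are exactly the sets
$W\cup\{x-1,x\}$, where $W$ is paired and avoids $x-1,x,x+1$.

Suppose $x\notin Y$. Then $(J_x^+\Pi f)(Y)=0$. A set $Z$ can contribute
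to $(\Pi J_x^+f)(Y)$ only if $x\in Z$ and $x+1\notin Z\cup Y$. In that
case $Z=W\cup\{x-1,x\}$, and the jump turns $Z\cup Y$ into
$W\cup Y\cup\{x-1,x+1\}$. Hence $\Delta^+=\sigma$.

Suppose $x\in Y$. If $x+1\in Y$, then $\Delta^+=0=-\sigma$. Otherwise
let $Y^+=(Y\setminus\{x\})\cup\{x+1\}$. Then $(J_x^+\Pi f)(Y)$ is the
sum of $f(Z\cup Y^+)$ over the paired sets $Z$ disjoint from $Y^+$. The
terms with $x\notin Z$ add up to $(\Pi J_x^+f)(Y)$. In the remaining
terms $Z=W\cup\{x-1,x\}$ and $Z\cup Y^+=W\cup Y\cup\{x-1,x+1\}$. Hence
$\Delta^+=-\sigma$.

Exchanging the roles of $x-1$ and $x+1$ leaves $\sigma$ unchanged. So
the same argument gives $\Delta^-=\sigma$ for $x\notin Y$ and
$\Delta^-=-\sigma$ for $x\in Y$.
\end{proof}

Let $\Phi=\Pi V$, where $\Pi$ is applied to the coefficient of each
power of $s$. By Propositions \ref{PropV} and \ref{PropDimers},
\emph{$\Phi$ is a formal power series solution of \eqref{ODE} on finite
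subsets of $\Z'$}.

\begin{prop}\label{PropCorr}
Suppose that the dimers $\{x_i,x_i+1\}$, $1\le i\le n$, are disjoint,
and let $Y$ be their union. Then $\Phi(Y)$ converges for $|s|<1$, and
its value at $s=\sqrt\xi$ is $\varrho_n(x_1,\dots,x_n)$.
\end{prop}

\begin{proof}
A Maya diagram splits into dimers in at most one way, since its largest
point must be paired with the second largest, the third with the fourth,
and so on. Thus $\mu$ is paired if and only if
$\mu=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ for some
$\lambda\in\Y$, and then its dimers are $\{x,x+1\}$ with
$x\in\DC_2(\lambda)$. So $\Phi(Y)$ is the sum of $V(\mu)$ over those
doubled diagrams for which $x_1,\dots,x_n\in\DC_2(\lambda)$.

A box $(i,j)$ of $\lambda$ gives the boxes $(2i-1,j)$ and $(2i,j)$ of
$\mu$. Their hook lengths are $b_{ij}+2$ and $b_{ij}+1$. Their contents
are $k=j-2i+1$ and $k-1$, and $r(k+\half)r(k-\half)=(z+k)(z'+k)$.
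Comparing with \eqref{M}, we get $V(\mu)=M(\lambda)$.

It remains to check convergence. Since $(L\Phi)(\emptyset)=0$, we have
$\Phi(\emptyset)=1$. The series $(1-s^2)^{-zz'/2}\Phi(Y)$ has
nonnegative coefficients, which do not exceed those for $Y=\emptyset$.
Hence it converges for $|s|<1$.
\end{proof}

\section{The differential equation for the kernel}\label{SecKernel}

\subsection{The one-particle solutions}
Put $\phi_a(x)=\sqrt{r(x)}\,\psi_a(x)$.

\begin{prop}\label{PropPhi}
a) Each $\phi_a(x)$ extends to a holomorphic function of $s$ in the disk
$|s|<1$, equal to $\sqrt{r(-a)}\,\delta_{x,-a}$ at $s=0$.

b) Each $\phi_a$ satisfies \eqref{ODE}, with $L$ given by \eqref{Lone}.

c) For every $s_0\in[0,1)$ there are $q\in(0,1)$ and a complex
neighbourhood of $s_0$ in which, for all $x\in\Z'$,
$$
|\phi_a(x)|\le C_a\,q^{|x|}\quad(a\in\Z'),\qquad
|\phi_a(x)\phi_a(y)|\le C'_y\,q^{|x|+a}\quad(a\in\Z'_+).
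$$
The constants do not depend on $s$ or $x$, and $C'_y$ does not depend on
$a$.
\end{prop}

\begin{proof}
a) In the domain $|s|<\min(|w|,|w|^{-1})$ define, with principal
branches,
$$
\omega(s,w)=\frac{1-sw}{w-s},\qquad
G_a=(1-s^2)^{\frac{z'-z+1}2}(1-sw)^{-z'}
\Bigl(1-\frac sw\Bigr)^{z-1}\omega^{a-\frac12}.
$$
Let
$$
\gamma(x)=
\frac{\sqrt{r(x)\,\Gamma(x+z+\half)\Gamma(x+z'+\half)}}
{\Gamma(x+z'+\half)},
$$
and write $[w^N]$ for a Laurent coefficient on the circle $|w|=1$. We
claim that
\begin{equation}\label{coef}
\phi_a(x)=\sqrt{r(-a)}\;\frac{\gamma(x)}{\gamma(-a)}\;
[w^{x+\frac12}]\,G_a .
\end{equation}
Put $A=a-z+\half$, $B=a-z'+\half$ and $N=x+a$. Multiplying two binomial
series gives
$$
[w^N]\,(1-sw)^{B-1}\Bigl(1-\frac sw\Bigr)^{-A}
=s^N\,\frac{\Gamma(N+1-B)}{\Gamma(1-B)}\,
\frac{F(A,N+1-B;N+1;s^2)}{\Gamma(N+1)} .
$$
Pfaff's transformation \cite[Section 2.2]{AAR},
$$
F(A,C-B;C;\xi)=(1-\xi)^{-A}F\bigl(A,B;C;\tfrac{\xi}{\xi-1}\bigr),
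$$
holds for all $C$ after division by $\Gamma(C)$. It turns the right side
of \eqref{coef} into $\sqrt{r(x)}$ times \eqref{psi}, which proves the
claim. Part a) follows, because $G_a=w^{\frac12-a}$ at $s=0$.

b) By \eqref{r},
\begin{equation}\label{gamma}
r(x)\frac{\gamma(x-1)}{\gamma(x)}=x+z'-\half,\qquad
r(x)\frac{\gamma(x+1)}{\gamma(x)}=x+z+\half .
\end{equation}
In view of \eqref{coef}, we must therefore show that
$$
(1-s^2)\partial_sG_a=w(w\partial_w+z')G_a-w^{-1}(w\partial_w+z-1)G_a .
$$
With $\nabla=(1-s^2)\partial_s+(1-w^2)\partial_w$, this says that
$\nabla\log G_a=z'w-(z-1)/w$. That identity follows from
\begin{gather*}
\nabla\log(1-sw)=\nabla\log(w-s)=-s-w,\\
\nabla\log(1-s/w)=-s-1/w,\qquad \nabla\log(1-s^2)=-2s .
\end{gather*}

c) Choose $R>1$ with $s_0R<1$. Since
$|w-s_0|^2-|1-s_0w|^2=(1-s_0^2)(|w|^2-1)$, we have $|\omega(s_0,w)|=1$
for $|w|=1$ and $|\omega(s_0,w)|<1$ for $|w|=R$. By continuity there are
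$\rho\in(1,R)$ and $q_0<1$ such that, for all complex $s$ near $s_0$,
$$
|\omega(s,w_1)\,\omega(s,w_2)|\le q_0\qquad
\text{if }\ |w_1|=\rho^{\pm1},\ |w_2|=R .
$$
Apply Cauchy's inequality on the circle $|w|=\rho^{\pm1}$, with the sign
of $x$, and on the circle $|w|=R$. This gives
$$
\bigl|[w^{x+\frac12}]G_a\bigr|\le C_a\,\rho^{-|x|},\qquad
\bigl|[w^{x+\frac12}]G_a\bigr|\,\bigl|[w^{y+\frac12}]G_a\bigr|
\le C'_y\,\rho^{-|x|}q_0^{\,a},
$$
the second bound being for $a>0$. By \eqref{r} and \eqref{gamma}, the
ratios $r(x+1)/r(x-1)$ and $\gamma(x+1)/\gamma(x-1)$ are
$1+O(1/|x|)$. So $r^{\pm1}$ and $\gamma^{\pm1}$ grow at most
polynomially, and any $q$ with $\max(\rho^{-1},q_0)<q<1$ will do.
\end{proof}

\subsection{The two-particle solution}
Let $\epsilon$ be the antisymmetric function on $\Z'\times\Z'$ given for
$x<y$ by
$$
\epsilon(x,y)=
\begin{cases}
1,& x\text{ even and }y\text{ odd},\\
0,&\text{otherwise}.
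\end{cases}
$$
For an exponentially decaying function $f$ on $\Z'$ put
$$
(\IC f)(x)=\sum_{y\in\Z'}\epsilon(x,y)\frac{f(y)}{r(y)} .
$$
The identity $\epsilon(x-1,y)-\epsilon(x+1,y)=\delta_{x,y}$ and the
antisymmetry of $\epsilon$ give
\begin{equation}\label{inverse}
L\IC f=\IC Lf=f .
\end{equation}
By \eqref{r} the products in \eqref{E} telescope: the coefficient of
$f(y)$ in $(Ef)(x)$ is $-\epsilon(x,y)\sqrt{r(x+1)/r(y)}$. Hence
$(E\psi_a)(x)=-\sqrt{r(x+1)}\,(\IC\phi_a)(x)$. Also
$c(y)\psi_a(y)=\sqrt{r(y+1)}\,\phi_a(y)$. By Proposition
\ref{PropPhi}~c), all series in \eqref{S} converge absolutely, including
the double series for $EK$. We may therefore rewrite \eqref{S} as
\begin{equation}\label{ST}
S(x,y)=-\sqrt{r(x+1)\,r(y+1)}\;T(x,y),
\end{equation}
where
\begin{equation}\label{T}
T(x,y)=\sum_{a\in\Z'_+}(\IC\phi_a)(x)\,\phi_a(y)
-\sqrt{zz'}\,(\IC\phi_{-1/2})(x)\,(\IC\phi_{1/2})(y).
\end{equation}
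Below, $L_x$ denotes the operator \eqref{Lone} acting on the variable
$x$.

\begin{prop}\label{PropT}
Each $T(x,y)$ is holomorphic in $s$ in a neighbourhood of $[0,1)$, and
\begin{equation}\label{ODET}
(1-s^2)\,\partial_sT=(L_x+L_y)T,\qquad
T(x,y)\big|_{s=0}=\epsilon(x,y)\,\one_{x<0}\one_{y<0}.
\end{equation}
Moreover, $T(x,y)=-T(y,x)$.
\end{prop}

\begin{proof}
By Proposition \ref{PropPhi}~c), the series involved in \eqref{T}
converge uniformly near each $s_0\in[0,1)$. So they are holomorphic and
may be differentiated term by term. By \eqref{inverse},
$$
(1-s^2)\,\partial_s\IC\phi_a=\IC L\phi_a=L\IC\phi_a .
$$
Thus every term of \eqref{T} is a product of two solutions of
\eqref{ODE}, one in $x$ and one in $y$. The Leibniz rule gives the
equation in \eqref{ODET}.

At $s=0$ we have $(\IC\phi_a)(x)=\epsilon(x,-a)/\sqrt{r(-a)}$. Since
$r(-\half)r(\half)=zz'$, this gives
$$
T(x,y)\big|_{s=0}
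=\epsilon(x,y)\,\one_{y<0}-\epsilon(x,\half)\,\epsilon(y,-\half).
$$
The product $\epsilon(x,\half)\epsilon(y,-\half)$ is $-1$ if $x>0$ is
odd and $y<0$ is even, and is $0$ otherwise. So it equals
$\epsilon(x,y)\one_{x>0}\one_{y<0}$, and the initial value is as stated.

Finally, $T(x,y)+T(y,x)$ satisfies the same equation and vanishes at
$s=0$. By \eqref{rec}, with $L_x+L_y$ in place of $L$, its Taylor series
is zero. By analyticity it vanishes on $[0,1)$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecProof}

\begin{prop}\label{PropPf}
For every $Y=\{y_1<\dots<y_{2n}\}\subset\Z'$ we have, as power series in
$s$,
$$
\Phi(Y)=\Pf\bigl[T(y_i,y_j)\bigr]_{i,j=1}^{2n}.
$$
\end{prop}

\begin{proof}
Let $P(y_1,\dots,y_{2n})$ denote the Pfaffian for arbitrary arguments in
$\Z'$. Each variable occurs exactly once in each of its monomials, so
\eqref{ODET} gives
$$
(1-s^2)\,\partial_sP=(L_{y_1}+\dots+L_{y_{2n}})P .
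$$
Now let $y_1<\dots<y_{2n}$. Replacing $y_i$ by $y_i\pm1$ either keeps
the arguments strictly increasing or makes two of them equal, and in the
second case $P$ vanishes. Thus $P$, regarded as a function of the set
$Y$, satisfies \eqref{ODE}. So does $\Phi$, and by \eqref{rec} it
remains to compare the two at $s=0$.

At $s=0$ the function $V$ equals $1$ on $\Z'_-$ and $0$ on all other
sets. Both sides therefore vanish unless $Y\subset\Z'_-$, which we now
assume. Then $\Phi(Y)$ is $1$ if $\Z'_-\setminus Y$ is paired, and $0$
otherwise. This set is paired exactly when an even number of sites lies
between any two consecutive terms of $y_1,\dots,y_{2n},\half$. Since
$\half$ is even, the condition is
\begin{equation}\label{parity}
y_1,y_3,\dots,y_{2n-1}\text{ are even},\qquad
y_2,y_4,\dots,y_{2n}\text{ are odd}.
\end{equation}

On the other side we have $\Pf[\epsilon(y_i,y_j)]$. If $y_1$ is odd, the
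first row of the matrix is zero. If $y_1$ and $y_2$ are both even, the
first two rows coincide. If $y_1$ is even and $y_2$ is odd, then
$\epsilon(y_1,y_2)=1$ and $\epsilon(y_2,y_j)=0$ for $j>2$, so the
Pfaffian equals the one for $y_3,\dots,y_{2n}$. By induction it is $1$
when \eqref{parity} holds, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Absolute convergence was shown before \eqref{ST}, and the antisymmetry
of $S$ follows from \eqref{ST} and Proposition \ref{PropT}. Put
$$
\mathbb T(x,y)=
\begin{bmatrix}
T(x,y)&T(x,y+1)\\
T(x+1,y)&T(x+1,y+1)
\end{bmatrix},
\qquad
d(x)=\diag\bigl(\kappa(x),\kappa(x)^{-1}\bigr),
$$
where $\kappa(x)=\mathrm i\sqrt{r(x+1)}$ and $\mathrm i^2=-1$. From
\eqref{ST} and $c(x+1)^2=r(x+1)r(x+2)$ we get
$\mathbb K(x,y)=d(x)\,\mathbb T(x,y)\,d(y)$. As $\det d(x)=1$, it
suffices to prove that
\begin{equation}\label{final}
\varrho_n(x_1,\dots,x_n)=\Pf\bigl[\mathbb T(x_i,x_j)\bigr]_{i,j=1}^n .
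\end{equation}

Both sides are symmetric in the $x_i$, so let $x_1<\dots<x_n$. If
$x_{i+1}=x_i+1$ for some $i$, both sides vanish: the points of
$\DC_2(\lambda)$ are at distance at least $2$ from each other, and the
matrix has two equal rows. Otherwise take
$$
Y=\{x_1<x_1+1<\dots<x_n<x_n+1\}.
$$
By Propositions \ref{PropCorr} and \ref{PropT}, both sides of
\eqref{final} are holomorphic in $s$ near $[0,1)$. By Proposition
\ref{PropPf} they have the same Taylor series at $s=0$, namely
$\Phi(Y)$. Hence they agree for every $\xi=s^2\in(0,1)$.
\end{proof}

\end{document}
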